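\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\RT}{\mathrm{RT}}

\title{Extremal Eulerian orientations of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of a graph is {\em Eulerian} if in-degree equals out-degree at every vertex. In 1983 Schrijver conjectured that among simple $d$-regular graphs, $K_{d+1}$ has the most Eulerian orientations per vertex. This is known for $d\le 4$. We prove it for every even $d\ge 6$, and show that disjoint unions of cliques are the only extremal graphs.

First, we give a Br\'egman-type bound on the probability that a random orientation balances a given set of vertices. We then give an explicit lower bound on the number of regular tournaments. Finally, we close the small gap between these two bounds with a stability argument.
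\end{abstract}

\section{Introduction and statement of results}

A vertex of an oriented graph is {\em balanced} if its in-degree and out-degree agree, and an orientation is {\em Eulerian} if all vertices are balanced. Write $\EO(G)$ for the number of Eulerian orientations of $G$. For odd $q$, the number $\RT(q)=\EO(K_q)$ counts the labelled regular tournaments on $q$ vertices.

In statistical physics $\EO(G)$ is the partition function of the ice model. For a $2k$-regular graph on $n$ vertices, Schrijver \cite{Sch} proved
\begin{equation}\label{eq-sch}
\left(2^{-k}\binom{2k}{k}\right)^n\le \EO(G)\le \binom{2k}{k}^{n/2}.
\end{equation}
The upper bound comes from Br\'egman's theorem on permanents, and Schrijver proposed a sharp replacement for it.

\begin{conjecture}[Schrijver]\label{conj}
If $d$ is even and $G$ is a simple $d$-regular graph on $n$ vertices, then $\EO(G)\le \RT(d+1)^{n/(d+1)}$.
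\end{conjecture}

The upper bound in (\ref{eq-sch}) exceeds this by a factor of order $d^{1/4}$ per vertex. Las Vergnas \cite{LV} improved (\ref{eq-sch}), and Isaev, McKay and Zhang \cite{IMZ} bounded $\EO(G)$ in terms of spanning trees and tested the conjecture on small graphs. The case $d=2$ is trivial. The case $d=4$ is also a theorem; see Srimani, Verstraete and Yang \cite{SVY} and the work discussed there. We know of no other degree for which the conjecture has been proved. We settle all the remaining degrees in Theorem \ref{thm-main}, by way of two results that may be useful on their own.

\medskip
\noindent\textbf{Convention:} Throughout, $d=2k\ge6$, $q=d+1$, and $G$ is simple and $d$-regular. Logarithms are natural. Put $c_i=4^{-i}\binom{2i}{i}$. Orient the edges independently and uniformly at random, and let $B_S$ be the event that all vertices of $S$ are balanced. Set
\[
Z(S)=\Pr(B_S)/c_k^{|S|},\qquad\text{so that}\qquad \EO(G)=(2^kc_k)^nZ(V(G)).
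\]
Let $R=\RT(q)/(2^kc_k)^q$ be the value of $Z(V(G))$ for $G=K_q$. The {\em level} $a_S(v)$ of a vertex $v\in S$ is its number of neighbors outside $S$.
\medskip

Our first result bounds $Z(S)$ in terms of levels alone. For $0\le x\le1$ let
\[
f(x)=\frac1{\pi c_k}\int_0^\pi(\cos^2\theta+x\sin^2\theta)^k\,d\theta=\sum_{i=0}^k\frac{c_ic_{k-i}}{c_k}x^i,\qquad g(x)=\log f(x).
\]
Put $L_d=y_d=0$, and for $0\le a<d$ put
\[
w_a=\frac{d-a-1}{d(d-1)(a+1)},\qquad L_a=g\big((d-a)w_a\big),\qquad y_a=\frac{L_a+\cdots+L_d}{d+1-a}.
\]
In particular $L_0=g(1)=-\log c_k$.

\begin{theorem}\label{thm-levels}
For every $S\subseteq V(G)$ we have $\log Z(S)\le\sum_{v\in S}y_{a_S(v)}$.
\end{theorem}

McKay \cite{McK} determined $\RT(q)$ asymptotically, and exactly for $q\le21$. Our second result is an explicit lower bound, with the correct leading constant, for all larger $q$.

\begin{theorem}\label{thm-RT}
For odd $q\ge23$ we have $R\ge q\sqrt{\pi/2}\,\exp\left(-\frac34+\frac{3}{20q}\right)$.
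\end{theorem}

These two theorems give Conjecture \ref{conj} up to a factor $1+O((\log d)/d)$ for every $d+1$ vertices. Our main result removes that factor.

\begin{theorem}\label{thm-main}
Let $d\ge6$ be even. Every simple $d$-regular graph $G$ on $n$ vertices satisfies
\[
\EO(G)\le\RT(d+1)^{n/(d+1)},
\]
with equality if and only if each component of $G$ is $K_{d+1}$.
\end{theorem}

The passage from the approximate bound to the exact one is in the spirit of the stability technique that Engbers and Galvin \cite{EG} used for $H$-colorings of trees and $2$-connected graphs. Their idea is to use connectivity to find paths that each cost a fixed factor in the count, a loss that outweighs the error in a coarser estimate. We explore a connected graph so that each new vertex is tied to the earlier ones by a path of length two. Such a path costs a factor $2/3$ (Lemma \ref{lem-paths}), and only the clique has none.

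Other ingredients also have precedents. The real stability of $\prod_{uv\in E(G)}(x_u+x_v)$ has been used, following Gurvits, to prove the lower bound in (\ref{eq-sch}); see \cite{CS}. Averaging over a random vertex order comes from Radhakrishnan's proof of Br\'egman's theorem \cite{Rad}, and was applied to colorings by Fox, He and Manners \cite{FHM}. The integral in Section \ref{sec-RT} is the one studied in \cite{McK}.

Theorems \ref{thm-levels}, \ref{thm-RT} and \ref{thm-main} are proved in Sections \ref{sec-levels}, \ref{sec-RT} and \ref{sec-main}, respectively. Section \ref{sec-end} contains some questions.

\section{Proof of Theorem \ref{thm-levels}}\label{sec-levels}

We will delete the vertices of $S$ one at a time and control the change in $Z$ at each step.

\begin{lemma}\label{lem-real}
In a loopless multigraph, suppose that $\Pr(B_S)>0$ and that $v\notin S$ has degree $j$. Let $p_i$ be the probability, given $B_S$, that $v$ has out-degree $i$. Then $p_i=p_{j-i}$, and $\sum_ip_ix^i$ has only real zeros.
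\end{lemma}

\begin{proof}
Reversing all edges gives the symmetry. The generating polynomial of out-degree sequences is $\prod_{uu'}(x_u+x_{u'})$, the product being over edges. It is {\em stable}: it does not vanish when all variables have positive imaginary part. Differentiating a stable polynomial, or giving a variable a real value, yields a stable polynomial or zero \cite[Lemma 2.4]{Wag}. Use these operations to extract the coefficient of $x_u^{\deg(u)/2}$ for each $u\in S$, and to set the remaining variables other than $x_v$ to $1$. The result is a nonzero multiple of $\sum_ip_ix_v^i$. Being real and stable, it has only real zeros.
\end{proof}

\begin{lemma}\label{lem-step}
For $v\in S$ we have $Z(S)/Z(S-v)\le f\big(\sum_{u\in S,\,u\sim v}w_{a_S(u)}\big)$.
\end{lemma}

\begin{proof}
Let $S'=S-v$, and condition on $B_{S'}$. Let $X$ be the out-degree minus the in-degree of $v$, so that $Z(S)/Z(S')=\Pr(X=0)/c_k$.

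Consider $u\in S'$ with $b$ neighbors outside $S'$ and $j=d-b$ inside. Suppose that $i$ of the inside edges leave $u$, and put $W_u=2i-j$. The law of $i$ is proportional to $p_i\binom b{k-i}$, where $(p_i)$ comes from Lemma \ref{lem-real} applied to $u$ and $S'-u$ after deleting the $b$ outside edges. By Newton's inequalities the symmetric sequence $p_i/\binom ji$ is log-concave with no internal zeros, so it is nonincreasing in $|2i-j|$. Hence $\E W_u^2$ is at most its value under the hypergeometric law, which is proportional to $\binom ji\binom b{k-i}$. That is,
\[
\E W_u^2\le b(d-b)/(d-1).
\]

Now condition also on the orientations of all edges inside $S'$. The edges at $v$ become independent. Those not meeting $S'$ are uniform. For a neighbor $u\in S'$ of $v$, the $b=a_S(u)+1$ outside edges at $u$ are exchangeable and have net flow $W_u$ into $u$, so $vu$ contributes variance $1-W_u^2/b^2$ to $X$. Therefore
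\begin{equation}\label{eq-var}
\E X^2\ge d\Big(1-\sum_{u\in S,\,u\sim v}w_{a_S(u)}\Big).
\end{equation}

Finally, apply Lemma \ref{lem-real} to $v$ and $S'$. The nonzero roots of the polynomial are negative and can be grouped into reciprocal pairs. Thus
\[
\E e^{\mathrm i\theta X}=\prod_{i=1}^k(1-s_i\sin^2\theta)
\]
for some $s_i\in[0,1]$, and $2\sum_i s_i=\E X^2$. By the AM--GM inequality the product is at most $(1-d^{-1}\E X^2\sin^2\theta)^k$. Averaging over $\theta\in[0,\pi]$ and using (\ref{eq-var}) proves the lemma.
\end{proof}

\begin{lemma}\label{lem-convex}
The function $g$ is increasing and convex on $[0,1]$, with $g(0)=0$ and $g'(1/3)-g'(0)<0.7$.
\end{lemma}

\begin{proof}
The coefficients $f_i$ of $f$ are positive and symmetric, with $f_0=f_k=1$. For $k=3$, convexity follows from $25(ff''-f'^2)=21+132x-18x^2-60x^3-75x^4\ge0$. Let $k\ge4$ and $u=g'$. The recurrence $(i+1)(k-i-\frac12)f_{i+1}=(i+\frac12)(k-i)f_i$ gives
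\[
x(1-x)(u'+u^2)=\big(k-\tfrac12-(k-\tfrac32)x\big)u-\tfrac k2 .
\]
Differentiating, at a zero of $u'$ in $(0,1)$ we find
\[
x(1-x)u''=u\big((2x-1)u-(k-\tfrac32)\big)<0,
\]
because $xu$ increases to $u(1)=k/2$. So if $u'$ is ever negative, it stays negative up to $x=1$. But the integral formula for $f$ gives $u'(1)=k(k-3)/8>0$. Hence $g$ is convex.

The sequence $(f_i)$ is log-convex, so $f_i\le f_1=g'(0)\in(\frac12,\frac35]$ for $0<i<k$. Thus $f'(\frac13)\le\frac94f_1+\frac13(1-f_1)$ and $f(\frac13)\ge\frac76$. This gives $g'(\frac13)-g'(0)\le\frac9{14}f_1+\frac27<0.7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-levels}]
For $0\le a,b<d$ put $H(a,b)=g((d-a)w_b)/(d-a)$. By convexity,
\[
H(a,b)-H(a,b+1)=\int_{w_{b+1}}^{w_b}g'((d-a)w)\,dw
\]
is nonincreasing in $a$. Define $\beta_0=0$ and $\beta_b-\beta_{b+1}=H(b,b)-H(b,b+1)$. Then for fixed $a$, the quantity $H(a,b)-\beta_b$ is largest at $b=a$. Call its largest value $\alpha_a$, and put $\alpha_d=0$.

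Delete the vertices of $S$ in a uniformly random order, always measuring levels in the current set. Suppose that $v$ is deleted at level $a<d$, when its $d-a$ remaining neighbors $u$ have levels $b_u$. By Lemmas \ref{lem-step} and \ref{lem-convex}, $\log Z$ drops by at most
\[
g\Big(\sum_uw_{b_u}\Big)\le\sum_uH(a,b_u)\le(d-a)\alpha_a+\sum_u\beta_{b_u}.
\]
If $a=d$ it does not drop. Charge $(d-a)\alpha_a$ to $v$ and $\beta_{b_u}$ to each $u$.

A vertex that starts at level $a$ and is deleted at level $b$ is charged $\beta_a+\cdots+\beta_{b-1}+(d-b)\alpha_b$ in all. Here $b$ is uniform on $\{a,\dots,d\}$, so the expected charge is
\[
\frac1{d+1-a}\sum_{b=a}^{d-1}(d-b)(\alpha_b+\beta_b)=y_a .
\]
Since $Z(\emptyset)=1$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm-RT}}\label{sec-RT}

Let $\theta_1,\theta_2,\ldots$ be independent and uniform on $\mathbb R/\pi\mathbb Z$. Fourier inversion gives
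\[
c_k^qR=\E\prod_{u<v\le q}\cos(\theta_u-\theta_v).
\]
We first show that the signs of the cosines hardly matter, and then use entropy to bound the unsigned integral from below. Put
\[
J_m=\E\prod_{u<v\le m}|\cos(\theta_u-\theta_v)|,\qquad G_m=\sqrt m\left(\frac2{\pi m}\right)^{(m-1)/2}.
\]
By rotation we may take $\theta_1=0$ and all $\theta_u\in(-\pi/2,\pi/2)$. Let $J_m'$ be the contribution to $J_m$ from points at which some $|\theta_u-\theta_v|$ exceeds $\pi/2$. Then
\begin{equation}\label{eq-sign}
c_k^qR\ge J_q-2J_q'.
\end{equation}

\begin{lemma}\label{lem-bad}
For $q\ge23$ we have $J_q'\le0.0117\,G_q/q$.
\end{lemma}

\begin{proof}
Since $\cos x\le e^{-x^2/2}$ for $|x|\le\pi/2$, a Gaussian integral gives $J_m-J_m'\le G_m$.

Let $m\ge4$ and fix $2\le u<v\le m$. With probability $1/4$ we have $|\theta_u-\theta_v|>\pi/2$; suppose that this happens. The number $\rho=|1+e^{2\mathrm i\theta_u}+e^{2\mathrm i\theta_v}|$ satisfies
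\[
\rho^2=1+8\cos\theta_u\cos\theta_v\cos(\theta_u-\theta_v)\le1,
\]
and the product-to-sum formula gives $|\cos\theta\cos(\theta-\theta_u)\cos(\theta-\theta_v)|\le(1+\rho)/4$ for every $\theta$. So, with $s=(1+\rho)/2$, the factors involving at least one of the indices $1,u,v$ have product at most $2^{2-m}s^{m-2}(1-s)\le2^{2-m}/(e(m-2))$. Summing over $u,v$ gives $J_m'\le(m-1)2^{-m}J_{m-3}/(2e)$. Since $G_{m-3}/G_m\le(\pi em/2)^{3/2}$, we obtain
\[
\frac{J_m}{G_m}-1\le\frac{J_m'}{G_m}\le r_m\frac{J_{m-3}}{G_{m-3}},\qquad\text{where } r_m=1.63(m-1)m^{3/2}2^{-m}.
\]
The sequence $r_m$ decreases, with $r_4<2.5$, $r_{10}<0.5$ and $r_{20}<0.003$. Also $J_m/G_m\le3$ for $m\le3$. By induction $J_m/G_m\le23$ for all $m$, and so $J_m/G_m\le1.07$ for $m\ge20$. Finally $qr_q\le0.0109$ for $q\ge23$.
\end{proof}

\begin{lemma}\label{lem-J}
For odd $q\ge23$ we have $J_q\ge c_k^q\,q\sqrt{\pi/2}\,\exp(-3/4+0.192/q)$.
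\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_q$ be independent with density $\cos^{q+1}\xi/(\pi c_{k+1})$ on $(-\pi/2,\pi/2)$, and put $t_u=\tan\xi_u$. The standard Wallis-type integrals give
\begin{gather*}
\E t_u^2=\frac1q,\qquad \E t_u^4=\frac3{q(q-2)},\qquad \E t_u^6=\frac{15}{q(q-2)(q-4)},\\
\E\xi_u^2=\frac12\sum_{i>k+1}\frac1{i^2}\le\frac1{q+2},\qquad
-\E\log\cos\xi_u=\sum_{i\ge0}\frac{(-1)^i}{q+2+i}\ge\frac1{2q+3}-\frac1{(2q+3)^3}.
\end{gather*}
Let $\phi$ be uniform on $\mathbb R/\pi\mathbb Z$, independently of the $\xi_u$, and put $\vartheta_u=\phi+\xi_u$. Write $h$ for differential entropy. Jensen's inequality gives
\[
\log J_q\ge\sum_{u<v}\E\log|\cos(\xi_u-\xi_v)|+h(\vartheta)-q\log\pi .
\]
Here $h(\vartheta)=\log\pi+qh(\xi_1)-h(\phi\mid\vartheta)$ and $\cos(\xi_u-\xi_v)=\cos\xi_u\cos\xi_v(1+t_ut_v)$. Hence
\begin{equation}\label{eq-gibbs}
\log J_q\ge q\log c_{k+1}-2q\,\E\log\cos\xi_1+\binom q2\E\log|1+t_1t_2|+\log\pi-h(\phi\mid\vartheta).
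\end{equation}

To estimate the third term, let $U$ be uniform on $[-1,1]$. We claim that
\[
-\E\log|1+Uz|\le z^2/6+z^4/20+z^6/7\qquad(z\in\mathbb R).
\]
For $|z|\le1$ the left side is $\sum_{i\ge1}z^{2i}/(2i(2i+1))$, and the coefficients with $i\ge3$ sum to less than $1/7$. For $|z|=1+s>1$ it equals
\[
1-\frac{(2+s)\log(2+s)+s\log s}{2(1+s)}\le1-\log2+\frac{e^{-3}}2+s<0.34+s,
\]
where we used $-s\log s\le2s+e^{-3}$. The right side of the claim exceeds $0.35+s$, so the claim holds. Now $t_1$ has a symmetric unimodal density, so it is distributed as $U$ times an independent variable. It follows that
\begin{equation}\label{eq-pair}
-\binom q2\E\log|1+t_1t_2|\le\binom q2\left(\frac{(\E t_1^2)^2}2+\frac{(\E t_1^4)^2}4+(\E t_1^6)^2\right)\le\frac14-\frac1{4q}+\frac{1.65}{q^2}.
\end{equation}

To estimate the last term, let $\Omega$ be the event that all $|\xi_u-\xi_v|<\pi/2$. If $|\xi_u-\xi_v|=\pi/2+s$ with $s\ge0$, then $\cos\xi_u\cos\xi_v\le(1-\sin s)/2\le e^{-s}/2$. Integrating, and using $c_{k+1}^2\ge1/(2q+2)$, we get $\Pr(\Omega^c)\le\binom q22^{-q-1}$.

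When the $\vartheta_u$ lie in an arc shorter than $\pi/2$, let $\hat\phi$ be their average along that arc; otherwise let $\hat\phi=0$. On $\Omega$ we have $\hat\phi-\phi=q^{-1}\sum_u\xi_u$, and this average has variance at most $\nu=1/(q(q+2))$. Let $\gamma$ be the centered normal density of variance $\nu$. The function $(1-q^{-3})\gamma+q^{-3}/\pi$ has integral at most $1$ on $[-\pi/2,\pi/2)$. Entropy is at most cross-entropy, so
\begin{align}
h(\phi\mid\vartheta)&\le-\E\log\big((1-q^{-3})\gamma(\hat\phi-\phi)+q^{-3}/\pi\big)\notag\\
&\le\tfrac12\log(2\pi e\nu)+1.01q^{-3}+5\Pr(\Omega^c)\log q\ \le\ \tfrac12\log(2\pi e\nu)+0.008/q.\label{eq-decode}
\end{align}
In the second line we kept the first summand on $\Omega$ and the second on $\Omega^c$.

Finally, $c_{k+1}=c_kq/(q+1)$, and Taylor expansion gives
\[
\frac{2q}{2q+3}-\frac{2q}{(2q+3)^3}-q\log\Big(1+\frac1q\Big)+\frac12\log\Big(1+\frac2q\Big)\ge\frac2{3q^2}-\frac{27}{8q^3}\ge\frac1{2q^2}.
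\]
Substituting this, (\ref{eq-pair}) and (\ref{eq-decode}) into (\ref{eq-gibbs}) yields
\[
\log(J_q/c_k^q)\ge\log\big(q\sqrt{\pi/2}\big)-\frac34+\frac{0.242}q-\frac{1.15}{q^2},
\]
which suffices since $q\ge23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-RT}]
Stirling's series gives
\begin{equation}\label{eq-L0}
L_0=-\log c_k\le\tfrac12\log(\pi d/2)+1/(4d).
\end{equation}
With Lemma \ref{lem-J} this shows that $J_q/G_q\ge(q/d)^{q/2}e^{-3/4-q/(4d)}>0.59$. So $2J_q'/J_q\le0.04/q$ by Lemma \ref{lem-bad}, and (\ref{eq-sign}) gives $c_k^qR\ge J_qe^{-0.041/q}$. Another application of Lemma \ref{lem-J} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We begin with the fixed cost of a short path leading out of $S$.

\begin{lemma}\label{lem-paths}
Suppose that $v\in S$ has $t$ neighbors in $S$ of positive level, and let $P=\Pr(B_S\mid B_{S-v})$. For $t=1,2,3,4,5$, respectively, $1/P$ is at least $\frac32,\frac32,\frac74,\frac{11}6,\frac{49}{24}$.
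\end{lemma}

\begin{proof}
Choose $\tau\le t$ of these neighbors $u$, and for each a path $vuz$ with $z\notin S$. The paths are edge-disjoint. Let $T$ count those that are directed paths, in either direction.

Given $B_S$, each path $vuz$ is directed with probability at least $1/2$. To see this, identify all vertices outside $S$ and delete loops. The event $B_S$ becomes the event that all vertices are balanced, or equivalently that all vertices other than $u$ are. Move the edges $uv$ and $uz$ from $u$ to a new vertex. Lemma \ref{lem-real}, applied to the new vertex, shows that $p_0+p_1x+p_0x^2$ has only real zeros, so $p_1\ge1/2$. Hence $\E[T\mid B_S]\ge\tau/2$.

Reversing any of the directed paths preserves $B_{S-v}$. This splits $B_{S-v}$ into classes of size $2^T$, and in each class at most $\binom T{\lfloor T/2\rfloor}$ orientations balance $v$. So
\[
1/P\ge\E[\mu(T)\mid B_S],\qquad\text{where }\mu(T)=2^T\Big/\binom T{\lfloor T/2\rfloor}.
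\]
We have $\mu(T)\ge1+T$ for $T\le1$, $\mu(T)\ge1+T/2$ for $T\le3$, and $\mu(T)\ge1+5T/12$ for $T\le5$. Take $\tau=1,1,3,4,5$, respectively.
\end{proof}

Let $A=\log R$ if $d\le20$, and let $A$ be the logarithm of the bound in Theorem \ref{thm-RT} if $d\ge22$. Put $y_*=A/q$. We aim to replace $y_0$ by $y_*$ in Theorem \ref{thm-levels}. Define $\delta_0=y_*-y_1$, and for $1\le a<d$ define
\[
\delta_a=y_a-y_{a+1}=\frac{L_a-y_a}{d-a}\ge0 .
\]
Also put
\[
\Delta=L_0+dy_1-A,\qquad \sigma=y_*+d\delta_1-g(dw_1),\qquad \Lambda=L_0-g\Big(1-\frac3{d-1}\Big).
\]
Theorem \ref{thm-levels} for $K_q$ gives $A\le\log R\le L_0+dy_1$, so $\Delta\ge0$. This is the error that we must recover. The next lemma collects the numerical facts that we need.

\begin{lemma}\label{lem-num}
For every even $d\ge6$:
\begin{itemize}
\item[(a)] $\sigma>\Delta$;
\item[(b)] $\Delta\le0.093$, $\delta_0\le0.144$ and $\delta_0-\delta_1\le0.104$;
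\item[(c)] $\Lambda>2\Delta+6(\delta_0-\delta_1)$ and $\frac23\Lambda\ge\Delta+3\delta_0$;
\item[(d)] $y_*-dy_1/(d-1)\ge0.7/d$.
\end{itemize}
\end{lemma}

\begin{proof}
For $d\le20$ we evaluate the definitions, using the values of $\RT(q)$ from \cite{McK}. All four assertions can be read from the following table of rounded values.
\[
\begin{array}{r|l|cccccc}
d&\RT(d+1)&y_*&y_1&y_2&\Delta&\sigma&\Lambda\\\hline
6&2640&.2092&.0656&.0256&.0920&.1123&.8267\\
8&3230080&.1894&.0623&.0298&.0901&.1004&.7615\\
10&4.82515\cdot10^{10}&.1726&.0581&.0309&.0838&.0924&.7268\\
12&9.30770\cdot10^{15}&.1586&.0542&.0309&.0770&.0860&.7053\\
14&2.40620\cdot10^{22}&.1468&.0507&.0304&.0709&.0806&.6906\\
16&8.55847\cdot10^{29}&.1368&.0477&.0296&.0657&.0758&.6800\\
18&4.27103\cdot10^{38}&.1281&.0450&.0288&.0612&.0716&.6720\\
20&3.03599\cdot10^{48}&.1206&.0427&.0279&.0574&.0678&.6657
\end{array}
\]

Now let $d\ge22$, and write $N=d-1$ and $\ell=\log q$. With $z=dx/N$ we have
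\[
f(x)=\sum_{i=0}^kc_i\pi_iz^i,\qquad\text{where }\pi_i=\prod_{j=0}^{i-1}\Big(1+\frac{2j}{d(d-2j-1)}\Big).
\]
For fixed $i$, the quantity $d^2c_i(\pi_i-1)$ decreases with $d$. Evaluating at $d=22$ shows that for $i=2,\dots,11$ it is at most
\[
0.87,\ 2.35,\ 4.5,\ 7.5,\ 11.7,\ 17.7,\ 26.7,\ 42,\ 74,\ 209 .
\]
For $i\ge12$, evaluating at $d=2i$ bounds it by $4i^2e^{-1/2}<2.5i^2$. Let $\Xi(z)$ be the power series having these bounds as its coefficients for $i\ge2$. Then
\begin{equation}\label{eq-major}
f(x)\le(1-z)^{-1/2}+\Xi(z)/d^2,\qquad \Xi(1/2)<1.92,\qquad\sum_{b\ge3}\Xi(1/b)<0.71 .
\end{equation}
For $x=dw_1$ we have $z=(1-N^{-2})/2$, so
\begin{equation}\label{eq-g1}
g(dw_1)\le\tfrac12\log2+0.9/N^2.
\end{equation}
For $x=(d-a)w_a$ with $2\le a\le d$ (read as $x=0$ when $a=d$) we have $z\le1/(a+1)$ and
\[
1-z=\frac a{a+1}(1+\epsilon_a),\qquad\text{where }\epsilon_a=\frac2N-\frac1{Na}-\frac{a-1}{N^2}\ge0 .
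\]
The harmonic number $H_d$ satisfies $3.69<H_d<\ell+0.5773$, and
\[
\sum_{a=2}^d\epsilon_a=\frac32-\frac{H_d-1/2}N,\qquad
\sum_{a=2}^d\epsilon_a^2\le\frac7{3N}-\frac{4H_d-5.16}{N^2}\le\frac7{3N}-\frac{9.6}{N^2}.
\]
Using (\ref{eq-major}) and $\log(1+\epsilon)\ge\epsilon-\epsilon^2/2$, we deduce that
\begin{equation}\label{eq-T}
M:=L_2+\cdots+L_d\le\frac12\log\frac q2-\frac34+\frac{\ell+1.244}{2N}-\frac{1.6}{N^2}.
\end{equation}

By definition, $\sigma-\Delta=\big(A-L_0-M-g(dw_1)\big)+A/q-M/N$. By (\ref{eq-L0}), (\ref{eq-g1}) and (\ref{eq-T}), the bracket is at least
\[
\frac12\log\frac qd-\frac1{4d}+\frac3{20q}-\frac{\ell+1.244}{2N}+\frac{0.7}{N^2}\ \ge\ \frac{0.4}N-\frac{\ell+1.244}{2N}-\frac{0.1}{N^2}.
\]
Using $A\ge\ell-0.525$ and (\ref{eq-T}) for the other two terms, we get
\[
N(\sigma-\Delta)\ge0.349-\frac{\ell+1.444}{2N}-\frac{2\ell-1.05}q .
\]
The right side increases with $d$ and exceeds $0.01$ at $d=22$. This proves (a).

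Since $\Delta\ge0$ we have $\delta_0\le L_0/q$. By (\ref{eq-L0}) this is less than $0.0776$ for $d=22$ and less than $0.0731$ for $d\ge24$. Convexity gives $g(dw_1)\ge dL_1/N$, so $\Delta<\sigma\le y_*-dy_1/N\le\delta_0$. This proves (b), and reduces (c) to showing $\Lambda>8\delta_0$. With $\eta=3d/(4N)$,
\[
e^{-\Lambda}\le\frac1\pi\int_0^\pi e^{-2\eta\sin^2\theta}\,d\theta\le e^{-\eta+\eta^2/4}.
\]
So $\Lambda>0.63$ for $d=22$ and $\Lambda>0.6$ for $d\ge24$, as required.

Finally, (\ref{eq-g1}) and (\ref{eq-T}) give $dy_1=L_1+M\le\ell/2$. Hence
\[
d(y_*-dy_1/N)\ge\tfrac{22}{23}(\ell-0.525)-\tfrac{11}{21}\ell>0.7,
\]
which is (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Both sides of the inequality are multiplicative over components. So it suffices to show that $\log Z(V(G))<ny_*$ when $G$ is connected and $G\ne K_q$.

Choose $v_1$ arbitrarily. For as long as possible, choose $v_{i+1}$ at distance exactly two from $\{v_1,\dots,v_i\}$. The process ends with some $v_r$, and $r\ge2$ since $G\neq K_q$. Put $S_i=V(G)\setminus\{v_1,\dots,v_i\}$. Each $v_i$ has level $0$ in $S_{i-1}$, and by connectivity every vertex of $S_r$ has positive level.

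Let $\Phi(S)$ be the sum in Theorem \ref{thm-levels} with $y_*$ in place of $y_0$. Then $\Phi(S_0)=ny_*$, and that theorem gives $\log Z(S_r)\le\Phi(S_r)$. So it is enough to show that $s_1+\cdots+s_r>0$, where
\[
s_i=\Phi(S_{i-1})-\Phi(S_i)-\log\frac{Z(S_{i-1})}{Z(S_i)} .
\]
We will prove that $s_1=-\Delta$, that $s_2>\Delta$, and that $s_i\ge0$ for $i\ge3$.

Fix $i$. Let $a_1,\dots,a_t$ list the positive levels, in $S_{i-1}$, of the neighbors of $v_i$, and let $P=\Pr(B_{S_{i-1}}\mid B_{S_i})$. Note that $t\ge1$ when $i\ge2$. Since $y_*+d\delta_0=L_0-\Delta$, we have
\begin{equation}\label{eq-s}
s_i=\log(1/P)-\Delta-\sum_{j=1}^t(\delta_0-\delta_{a_j}).
\end{equation}
For $t\ge1$, Lemmas \ref{lem-step} and \ref{lem-convex} also give $s_i\ge\min_j\Psi(t,a_j)$, where
\[
\Psi(t,a)=y_*+(d-t)\delta_0+t\delta_a-g\big((d-t)w_0+tw_a\big).
\]
This function is concave in $t$. We have $w_0-w_1=\frac1{2(d-1)}$ and $w_0-w_2=\frac2{3(d-1)}$, so parts (a) and (c) of Lemma \ref{lem-num} give
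\begin{equation}\label{eq-psi}
\Psi(0,1)=-\Delta,\qquad\Psi(6,1)=\Lambda-\Delta-6(\delta_0-\delta_1)>\Delta,\qquad\Psi(d,1)=\sigma>\Delta .
\end{equation}

For $i=1$ we have $t=0$ and $P=1$, so $s_1=-\Delta$.

For $i=2$ every $a_j$ equals $1$. If $t\ge6$ then $s_2>\Delta$ by (\ref{eq-psi}) and concavity. If $1\le t\le5$ then Lemma \ref{lem-paths} gives $\log(1/P)>0.186+0.104t$, and $s_2>\Delta$ follows from (\ref{eq-s}) and Lemma \ref{lem-num}(b).

Now let $i\ge3$. If $t\le2$, the same two lemmas give $s_i\ge\log\frac32-0.093-0.288>0$. If $t\ge3$, then by concavity it suffices to show that $\Psi(3,a)\ge0$ and $\Psi(d,a)\ge0$ for $1\le a<d$. For $a=1$ both follow from (\ref{eq-psi}) and concavity. For $a\ge2$, convexity of $g$ and Lemma \ref{lem-num}(c) give
\[
\Psi(3,a)\ge L_0-g\Big(1-\frac2{d-1}\Big)-\Delta-3\delta_0\ge\frac23\Lambda-\Delta-3\delta_0\ge0 .
\]
It remains to consider, for $a\ge2$,
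\[
\Psi(d,a)=y_*-\frac{dy_a}{d-a}-\Big(g(dw_a)-\frac{dL_a}{d-a}\Big).
\]
The number $2y_a/(d-a)$ is the average of $L_b/(d-b)$ over $a\le b<d$ with weights $d-b$, and $L_b/(d-b)$ is nonincreasing in $b$ by convexity. Hence $y_a/(d-a)\le y_1/(d-1)$. Also $dw_a\le1/3$ and $aw_a\le1/d$, so Lemma \ref{lem-convex} gives
\[
g(dw_a)-L_a-\frac{aL_a}{d-a}\le aw_a\big(g'(1/3)-g'(0)\big)\le\frac{0.7}d .
\]
Lemma \ref{lem-num}(d) now shows that $\Psi(d,a)\ge0$, which completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec-end}

By McKay's asymptotic formula, $R$ has order $d$. So Theorem \ref{thm-main} shows that for every simple $d$-regular graph the lower bound in (\ref{eq-sch}) is correct to within a factor $1+O((\log d)/d)$ per vertex.

Conjecture \ref{conj} also has a version for irregular graphs (see \cite{IMZ}), which we have not proved. Graphs such as a clique with the edges of one triangle removed seem to call for a finer estimate than Theorem \ref{thm-levels}.

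\begin{question}
Does every simple graph $G$ with even degrees $d_v$ satisfy
\[
\EO(G)\le\prod_v\RT(d_v+1)^{1/(d_v+1)}\,?
\]
\end{question}

The extremal graphs in Theorem \ref{thm-main} are disconnected once $n>d+1$, and they are far from bipartite. This suggests two further problems.

\begin{question}
For fixed even $d$ and large $n$, which connected simple $d$-regular graph on $n$ vertices has the most Eulerian orientations?
\end{question}

\begin{question}
Does $K_{d,d}$ maximize $\EO(G)^{1/|V(G)|}$ among simple $d$-regular bipartite graphs?
\end{question}

\end{document}
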